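\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\gt}{\overline{\theta}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\dep}{\operatorname{depth}}

\begin{document}

\title{The density threshold for bounded geometric thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric thickness of a graph is the least number of crossing-free layers into which a straight-line drawing of it can be divided. Eppstein proved that it is unbounded on unions of three forests. For unions of two forests the best known general bound was Duncan's $O(\log n)$. We prove that unions of two forests have bounded geometric thickness. More generally, geometric thickness is bounded on the graphs of maximum average degree at most $d$ if and only if $d\le 4$.
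\end{abstract}

\section{Introduction}

In a \emph{straight-line drawing} of a graph, the vertices are distinct points of the plane, each edge is the segment between its ends, and no edge has a vertex in its interior. Two edges \emph{cross} if they share an interior point. The \emph{geometric thickness} $\gt(G)$ is the least $t$ such that the edges of some straight-line drawing of $G$ can be coloured with $t$ colours, with crossing edges coloured differently.

Graphs in this paper are finite and simple, and every drawing is a straight-line drawing. A small enough perturbation of the vertices does not change which pairs of edges cross.

The \emph{maximum average degree} $\mad(G)$ is the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. A union of two forests, that is, a graph of arboricity at most two, has $\mad(G)<4$. We write $[n]=\{1,\dots,n\}$.

\subsection{Background: the geometric thickness of sparse graphs}

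If edges may bend, a union of $t$ forests can always be drawn in $t$ crossing-free layers. Eppstein showed that nothing of the kind holds for straight edges.

\begin{theorem}[Three forests~\cite{eppstein}]\label{thm:epp}
For every $t$ there is a union of three forests with geometric thickness at least $t$.
\end{theorem}

His examples are the incidence graphs of points and triples, whose average degree tends to $6$. Bar\'at, Matou\v{s}ek and Wood~\cite{bmw} later proved by counting that $9$-regular graphs also have unbounded geometric thickness.

Eppstein asked what happens for two layers in place of three, and in particular for $2$-degenerate graphs, which are special unions of two forests. Jain, Ricci, Rollin and Schulz answered the latter question.

\begin{theorem}[$2$-degenerate graphs~\cite{jrrs}]\label{thm:jrrs}
If every subgraph of $G$ has a vertex of degree at most two, then $\gt(G)\le 4$.
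\end{theorem}

Another constant bound is due to Duncan, Eppstein and Kobourov~\cite{dek}: graphs of maximum degree four have $\gt(G)\le 2$. For an arbitrary union of two forests on $n$ vertices, Duncan~\cite{duncan} proved $\gt(G)=O(\log n)$. To our knowledge this bound has not been improved, and it has remained open whether Theorem~\ref{thm:epp} holds with two forests in place of three.

\section{Our main result: the threshold is four}

We show that two forests never need more than a constant number of layers, and we find the exact density at which this stops being true. The result is Theorem~\ref{thm:main}, at the end of this section. We first describe the graphs that give the lower bound, and then the idea behind both bounds.

\subsection{Paths indexed by ordered classes}

For $N,n\ge1$ the graph $H_{N,n}$ is defined as follows. It has $N+2$ ordered classes of \emph{hubs}, and class $t\in\{0,\dots,N+1\}$ consists of $x_t(1),\dots,x_t(n)$. For every tuple $s=(s_0,\dots,s_{N+1})\in[n]^{N+2}$ there is a separate path $w_1(s)\cdots w_N(s)$. We write $x_t(s)$ for $x_t(s_t)$, and we add the edges
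\[
w_t(s)x_t(s)\quad(1\le t\le N),\qquad w_1(s)x_0(s),\qquad w_N(s)x_{N+1}(s).
\]
So each tuple contributes $N$ vertices and $2N+1$ edges. The graph $H_{1,n}$ is a tripartite version of Eppstein's example.

\subsection{Two constraints per vertex}

This subsection is informal, and the proofs do not depend on it.

We take our approach to the lower bound from the work of Balogh, Parada and Salazar~\cite{bps} on complete multipartite graphs. They treat the partite classes as ordered sets, and use Ramsey's theorem to shrink the classes until crossings depend on these orders alone. The resulting canonical drawing is summarized by a small template. Conversely, they realize a template by drawing a small complete graph, putting a class of vertices at each of its points, and routing bundles of edges along its edges.

We use the first direction, and our construction for the upper bound resembles the second. When a drawing of $H_{N,n}$ with no large set of pairwise crossing edges is made canonical, each family of edges imposes one of the class orders on both of its ends. The plane lets a family of vertices obey two independent orders, but not three. The graph $H_{N,n}$ has one edge too many per path for this to be possible.

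The same count suggests that a drawing should exist whenever every vertex can be made responsible for at most two edges. We build one along a fixed drawing of $K_{10}$. As in~\cite{jrrs}, vertices are added level by level, each at the intersection of two lines from two pencils. That method alone requires both out-neighbours of a vertex to be placed before it, which is what confines it to $2$-degenerate graphs. Our new step deals with an out-neighbour that comes later. We put the vertex on a line through the point near which that neighbour will appear. When the neighbour arrives, we correct the position by an amount too small to disturb anything drawn in the meantime.

\subsection{Our main result}

\begin{theorem}[The density threshold]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] If $\mad(G)\le4$, then $\gt(G)\le757$.
\item[(b)] For every $\varepsilon>0$ and every $k$ there is a graph $G$ with $\mad(G)\le4+\varepsilon$ such that every drawing of $G$ has $k$ pairwise crossing edges. In particular, $\gt(G)\ge k$.
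\end{enumerate}
\end{theorem}

We have not tried to optimize the constant in (a). The consequence for forests is recorded in Section~\ref{sec:forests}.

\section{Reducing Theorem~\ref{thm:main} to two propositions}

The following two statements are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, respectively.

\begin{proposition}\label{pro:lower}
Let $N,k\ge1$. If $n$ is sufficiently large, then every drawing of $H_{N,n}$ has $k$ pairwise crossing edges.
\end{proposition}

\begin{proposition}\label{pro:upper}
Let $G$ be a graph oriented with all out-degrees at most two. Let $R$ be a set of vertices of out-degree zero, such that every vertex has a directed path to $R$. Assign an open disc to each vertex of $R$. Then $G$ has a drawing with no three vertices collinear, with each vertex of $R$ in its disc, whose edges can be coloured with $378$ colours so that crossing edges get different colours.
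\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Propositions~\ref{pro:lower} and~\ref{pro:upper}]
(a) By Hakimi's theorem~\cite{hakimi}, a graph with $\mad(G)\le4$ has an orientation with all out-degrees at most two. Let $Q_1,\dots,Q_r$ be the strong components of this orientation that no edge leaves. Every vertex has a directed path to one of them.

Choose a vertex in $Q_i$ and delete its out-edges. Every vertex of $Q_i$ still has a directed path to the chosen one, so Proposition~\ref{pro:upper} applies. The deleted edges have a common end, so one additional colour suffices for them. Draw $Q_1,\dots,Q_r$ in this way in pairwise disjoint regions, all with the same $379$ colours. Surround each of their vertices by a disc, so small that moving the vertices within their discs creates no new crossing.

Now let $R=V(Q_1)\cup\dots\cup V(Q_r)$. Apply Proposition~\ref{pro:upper}, with these discs and $378$ new colours, to the graph obtained from $G$ by deleting the edges of $Q_1,\dots,Q_r$. This gives $\gt(G)\le379+378=757$.

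(b) Consider a subgraph of $H_{N,n}$ that contains $j$ vertices of the path $w_1(s)\cdots w_N(s)$. If $j<N$, then each maximal subpath on these vertices contains at most one end of the path. So a subpath with $h$ vertices meets at most $(h-1)+(h+1)=2h$ edges of the subgraph. If $j=N$, the path meets at most $2N+1$ edges. In either case the $j$ vertices meet at most $(2+1/N)j$ edges. Every edge meets some path, and hence $\mad(H_{N,n})\le4+2/N$. Take $N\ge2/\varepsilon$ and apply Proposition~\ref{pro:lower}.
\end{proof}

\section{Proof of Proposition~\ref{pro:lower}}\label{sec:lower}

We regard each of $x_0,\dots,x_{N+1},w_1,\dots,w_N$ as a map from tuples to points, and call it a \emph{vertex family}. An \emph{edge family} $ab$ is one of the $2N+1$ pairs of vertex families for which $a(s)b(s)$ is an edge for all $s$.

A \emph{box of side $m$} is a product $B=B_0\times\dots\times B_{N+1}$ of $m$-element subsets of $[n]$. We say that coordinate $t$ \emph{splits} the family $a$ on $B$ if, for every $c$, some line strictly separates
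\[
\{a(s):s\in B,\ s_t\le c\}\quad\text{from}\quad\{a(s):s\in B,\ s_t>c\}.
\]
This property passes to sub-boxes.

\subsection{Making an edge family canonical}

We use two Ramsey theorems. The \emph{pattern} of a pair $(s,s')$ of tuples is the vector of signs of $s'-s$.

\begin{itemize}
\item Given a property of tuples, or of pairs of tuples, every sufficiently large box contains a box of side $m$ on which the property is constant, or depends only on the pattern, respectively. This follows from the product Ramsey theorem~\cite[Section~5.1]{grs}, applied once for each pattern.
\item Say that coordinate $t$ \emph{dominates} a real function $f$ on a box if $s_t<s'_t$ always implies $f(s)<f(s')$, or always implies $f(s)>f(s')$. For every injective function on a sufficiently large box, there is a sub-box of side $m$ on which some coordinate dominates it. This is part of the lexicographic Ramsey theorem of Fishburn and Graham~\cite{fg}. Its one-dimensional case gives the same conclusion for an injective function of a single coordinate.
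\end{itemize}

In both statements the required size depends only on $m$ and $N$.

\begin{lemma}\label{lem:split}
For all $N,k,m$ there is an $M$ with the following property. Take a drawing of $H_{N,n}$ with no $k$ pairwise crossing edges, in which the vertices have distinct abscissae. For each edge family $ab$, every box of side $M$ contains a box of side $m$ on which a single coordinate splits both $a$ and $b$.
\end{lemma}

\begin{proof}
Let $e(s)$ be the edge $a(s)b(s)$. Distinct tuples give distinct edges. We pass to sub-boxes several times, to obtain the following properties in turn.

\begin{enumerate}
\item[(i)] No two edges $e(s)$ cross. Indeed, we may assume that the side is at least $k$ and that crossing depends only on the pattern. For each nonzero pattern there is a sequence of $k$ tuples in which all pairs, taken in order, have that pattern. So no pattern gives a crossing.
\item[(ii)] After exchanging the names $a$ and $b$ if necessary, the abscissae $l(s)$ of $a(s)$ and $r(s)$ of $b(s)$ satisfy $l(s)<r(s)$ for all $s$.
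\item[(iii)] Some coordinate $\alpha$ dominates $l$, and some coordinate $\gamma$ dominates $r$.
\item[(iv)] Whether $r(s)<l(s')$ depends only on the pattern of $(s,s')$.
\item[(v)] If $r(s)<l(s')$ never holds, then some vertical line $\Lambda$ meets the interior of every $e(s)$. By (i) it does so at distinct heights, and we arrange that some coordinate $t$ dominates the height.
\end{enumerate}

We may assume that the resulting box has side $2m+1$, and we identify each of its factors with $[2m+1]$. Let $B$ be the box of side $m$ formed by the tuples with all entries even.

\medskip\noindent\textsc{Case 1.} \emph{The inequality $r(s)<l(s')$ holds for some pattern $\sigma$.}

By symmetry suppose that $l$ increases with coordinate $\alpha$. Let $s,s''\in B$ with $s_\alpha<s''_\alpha$. The tuple $s'=s+\sigma$ lies in the larger box, and $s'_\alpha<s''_\alpha$. Hence $r(s)<l(s')<l(s'')$, so $e(s)$ lies entirely to the left of $e(s'')$. Thus $\alpha$ splits both $a$ and $b$ on $B$, by vertical lines.

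\medskip\noindent\textsc{Case 2.} \emph{It holds for no pattern.}

We show that the coordinate $t$ from (v) splits $b$ on $B$. The argument for $a$ is symmetric. If $t=\gamma$, then vertical lines suffice, so suppose that $t\ne\gamma$. It is enough to consider odd thresholds $c\in[2m+1]$.

Choose a tuple $s^*$ with all entries odd, with $s^*_t=c$, and with $s^*_\gamma\in\{1,2m+1\}$ chosen so that $r(s^*)>r(s)$ for all $s\in B$. For $s\in B$ the edges $e(s)$ and $e(s^*)$ have no common end, so they are disjoint by (i). The edge $e(s^*)$ extends from $\Lambda$ to beyond the abscissa of $b(s)$. Therefore $b(s)$ lies above the line through $e(s^*)$ if $e(s)$ is above $e(s^*)$ on $\Lambda$, and below that line otherwise. By (v), one alternative holds when $s_t<c$ and the other when $s_t>c$. So this line gives the required separation.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:lower}}

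Suppose that $n$ is large and that some drawing of $H_{N,n}$ has no $k$ pairwise crossing edges. Perturb it so that the abscissae are distinct. Apply Lemma~\ref{lem:split} to the $2N+1$ edge families in succession, ending with a box $B$ of side $2$. For a vertex family $a$, let $D(a)$ be the set of coordinates that split $a$ on $B$. We have three facts.

\begin{enumerate}
\item[(D1)] If $ab$ is an edge family, then $D(a)\cap D(b)\ne\emptyset$.
\item[(D2)] $D(x_t)\subseteq\{t\}$. Indeed, two tuples that differ only in a coordinate other than $t$ give the same point $x_t(s)$.
\item[(D3)] $|D(a)|\le2$. Otherwise three lines would separate eight points $a(s)$ from one another, whereas three lines divide the plane into at most seven regions.
\end{enumerate}

By (D1) and (D2), we have $t\in D(w_t)$ for $1\le t\le N$, and also $0\in D(w_1)$ and $N+1\in D(w_N)$.

We claim that $D(w_t)\subseteq\{0,\dots,t\}$. For $t=1$, (D3) gives $D(w_1)=\{0,1\}$. For $t>1$, the set $D(w_t)$ contains $t$ and an element of $D(w_{t-1})\subseteq\{0,\dots,t-1\}$, and by (D3) it contains nothing else. The claim for $t=N$ contradicts $N+1\in D(w_N)$. \qed

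\section{Proof of Proposition~\ref{pro:upper}}\label{sec:upper}

We write $v\to p$ for an edge oriented from its \emph{tail} $v$ to its \emph{head} $p$.

\subsection{Levels and types}

Let $\dep(v)$ be the length of a shortest directed path from $v$ to $R$. If $v\to p$, then $\dep(p)\ge\dep(v)-1$. For each $v\notin R$ choose an out-neighbour $a(v)$ of depth $\dep(v)-1$. Let $b(v)$ be the other out-neighbour, if there is one.

Form an auxiliary graph on $V(G)\setminus R$ by joining each $v$ to those of
\[
a(v),\quad b(v),\quad b(a(v)),\quad b(b(v))
\]
that exist and are not in $R$. None of them equals $v$, because $G$ is simple. Every subgraph of the auxiliary graph has average degree at most $8$, so it has a proper colouring $\chi$ with values in $[9]$. Put $\chi=0$ on $R$. We call $\chi(v)$ the \emph{label} of $v$, reserving the word colour for edges. By construction,
\begin{equation}\label{eq:label}
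\text{if $v\to p$, then $\chi(v)\ne\chi(p)$, and $\chi(v)\ne\chi(b(p))$ whenever $b(p)$ exists.}
\end{equation}

A \emph{level} consists of all the vertices with a given depth and a given label. Order the levels by depth, and then by label. The first level is $R$, and no edge lies within a level. An edge is \emph{backward} if the level of its head precedes that of its tail, and \emph{forward} otherwise. The edge $v\to a(v)$ is backward. So each $v\notin R$ has one or two backward out-edges, and its only possible forward out-edge is $v\to b(v)$.

The \emph{type} of a forward edge $v\to p$ is the pair $(\chi(v),\chi(p))$. The \emph{type} of a backward edge $v\to p$ is the triple $(\chi(v),\chi(p),\dep(v)\bmod2)$.

\begin{observation}\label{obs:type}
Let $v\to p$ and $v'\to p'$ be backward edges of the same type. If $v'$ is in a later level than $v$, then so is $p'$.
\end{observation}

\begin{proof}
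The vertices $v$ and $v'$ have the same label and their depths have the same parity. Hence $\dep(v')\ge\dep(v)+2$, and so $\dep(p')>\dep(v)$.
\end{proof}

During the construction each backward edge will receive a \emph{sign}, $+$ or $-$. The colour of a forward edge is its type, and the colour of a backward edge is its type together with its sign. There are at most $9\cdot8=72$ forward colours, and at most $72\cdot4=288$ backward colours with head outside $R$. An edge into $R$ has a tail of depth $1$, so these edges use at most $9\cdot2=18$ colours. The total is $378$.

\subsection{Ten centres and their pencils}

Fix points $O_0,\dots,O_9$ with no three collinear. Let $L_{ij}$ be the line through $O_i$ and $O_j$, and let $S_{ij}$ be the segment between them. Vertices with label $i$ will lie near $O_i$. The next lemma, proved in Section~\ref{sec:pencils}, supplies their positions.

\begin{lemma}\label{lem:pencils}
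There are pairwise disjoint open discs $\Delta_0,\dots,\Delta_9$, with $\Delta_j$ centred at $O_j$, such that the following holds. Fix an index $i$, a number $\eta>0$ and a finite set $P\subseteq\bigcup_{j\ne i}\Delta_j$. Suppose that no line through $O_i$ contains two points of $P$, and that $P\cap\Delta_j$ avoids $L_{ij}$ for each $j\ne i$. Then there are points $F_j^+$ and $F_j^-$, for $j\ne i$, such that the segments $F_j^+p$ and $F_j^-p$, for $p\in P\cap\Delta_j$, have the properties below. We call these two segments the \emph{spokes to $p$}, and we call $F_j^\pm$ their \emph{foci}.
\begin{enumerate}
\item[(F1)] A spoke with focus $F_j^\pm$ is disjoint from $S_{ij}$. Two spokes with the same focus meet only at that focus.
\item[(F2)] For all distinct $p,p'\in P$, some spoke to $p$ crosses some spoke to $p'$ at distance less than $\eta$ from $O_i$.
\item[(F3)] For all $p\in P$ and $k\ne i$, some spoke to $p$ has an interior point on $L_{ik}$ at distance less than $\eta$ from $O_i$.
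\end{enumerate}
\end{lemma}

By applying a similarity to the centres and the discs $\Delta_j$, we may assume that $\Delta_0$ contains all the discs assigned to $R$.

\subsection{Drawing the levels one at a time}

We maintain an open disc $U(v)\subseteq\Delta_{\chi(v)}$ for each vertex $v$. These discs only ever shrink.

A vertex is \emph{placed} once its level has been processed, and an edge is \emph{settled} once both its ends are placed. A placed vertex $v$ is \emph{waiting} if it is the tail of a forward edge that is not yet settled. In that case the \emph{track} of $v$ is the line $L_{\chi(v)\chi(b(v))}$. We keep three invariants.

\begin{enumerate}
\item[(I1)] If $v$ is not placed, then $O_{\chi(v)}\in U(v)$.
\item[(I2)] If $v$ is waiting, then $U(v)$ meets the track of $v$.
\item[(I3)] Every settled backward edge has a sign. Let $e$ and $e'$ be edges of the same type with no common end, where $e$ is settled. Then $e$ and $e'$ are disjoint for every choice of positions in the discs, unless both are settled backward edges and their signs differ.
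\end{enumerate}

At the start the vertices of $R$ are placed, with their assigned discs, and $U(v)=\Delta_{\chi(v)}$ for all other $v$. No edge is settled and no vertex is waiting, so the invariants hold.

Let $W$ be the next level, and let $i$ be its label. Processing $W$ settles the backward edges with tail in $W$ and the forward edges with head in $W$. We call these the \emph{new} edges. Let $P$ be the set of heads of the new backward edges. All vertices of $P$ are already placed.

\medskip\noindent\textsc{Step 1.} \emph{Provisional positions outside $W$.}

Put each unplaced vertex $v\notin W$ at $O_{\chi(v)}$. Put each waiting vertex at a point of its disc that is on its track, and put each remaining placed vertex anywhere in its disc.

If $p\in P$ is waiting, then \eqref{eq:label} gives $i\notin\{\chi(p),\chi(b(p))\}$, so the track of $p$ does not pass through $O_i$. We can therefore choose the positions in $P$ one at a time, each avoiding finitely many lines through $O_i$, so that $P$ satisfies the hypotheses of Lemma~\ref{lem:pencils}.

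Choose $\eta>0$ so small that the ball of radius $\eta$ about $O_i$ lies in $U(v)$ for every $v\in W$, and the ball of radius $\eta$ about each waiting vertex lies in its disc. Apply Lemma~\ref{lem:pencils}.

\medskip\noindent\textsc{Step 2.} \emph{The new backward edges.}

Let $v\in W$. If $v$ has two backward out-edges, with heads $p$ and $p'$, put $v$ at the point given by (F2). Otherwise put $v$ at the point given by (F3) for $p=a(v)$. Here we take $k=\chi(b(v))$ if $v$ has a forward out-edge, and any $k\neq i$ if it has none. In all cases $v$ is at distance less than $\eta$ from $O_i$, and if it has a forward out-edge then it lies on its future track.

Each new backward edge is now a part of a spoke, and it does not contain the focus. Give the edge the sign of that focus. By (F1) we have:
\begin{enumerate}
\item[($*$)] Each new backward edge $v\to p$ is disjoint from $S_{i\chi(p)}$. New backward edges with the same colour and different heads are disjoint.
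\end{enumerate}
These conditions survive small perturbations of the vertices of $W$.

\medskip\noindent\textsc{Step 3.} \emph{The new forward edges.}

For $k\ne i$, let $W_k\subseteq W$ be the set of heads of the new forward edges whose tails have label $k$. By \eqref{eq:label}, no vertex of $W_k$ has $L_{ik}$ as its future track. Any other track through $O_i$ is transversal to $L_{ik}$.

Perturb the vertices of $W$, moving those with a forward out-edge along their future tracks. By the previous paragraph we can arrange that, for every $k$, the vertices of $W_k$ have distinct and nonzero signed distances from $L_{ik}$. We take the perturbation small enough to preserve ($*$) and to keep $W$ at distance less than $\eta$ from $O_i$.

Now let $v\to q$ be a new forward edge, and let $k=\chi(v)$. The vertex $v$ was waiting, so it lies on $L_{ik}$. Move it perpendicularly to $L_{ik}$ until $vq$ is parallel to $L_{ik}$. It moves by less than $\eta$, so it stays in $U(v)$. Since $v$ has only one forward out-edge, it is moved only once. Moreover $\chi(b(v))=i$, so \eqref{eq:label} shows that $v\notin P$. Hence these moves do not affect ($*$), and we also have:
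\begin{enumerate}
\item[($**$)] Each new forward edge of type $(k,i)$ is disjoint from $L_{ik}$. New forward edges with the same type and different heads are disjoint, as they lie on distinct parallel lines.
\end{enumerate}

\medskip\noindent\textsc{Step 4.} \emph{Shrinking the discs.}

Consider an edge that remains unsettled and has the same type as some new edge.

Suppose that it is a forward edge of type $(k,i)$. Its head is at $O_i$, and its tail is either at $O_k$ or waiting on $L_{ik}$. So it lies on $L_{ik}$, and by ($**$) it is disjoint from the new edges of its type.

Suppose instead that it is a backward edge, with head of label $j$. Its tail is in a level after $W$, and by Observation~\ref{obs:type} so is its head. So it coincides with $S_{ij}$, and by ($*$) it is disjoint from the new edges of its type.

Thus, at the present positions, the disjointness required by (I3) holds for each pair consisting of a new edge and an edge that is new or unsettled. There are finitely many such pairs, and disjointness of compact segments is an open condition. Replace each $U(v)$ by a sufficiently small sub-disc around the present position of $v$. Then (I3) holds for these pairs. For pairs that contain a previously settled edge, it is inherited from the larger discs. The present positions also witness (I1) and (I2). This completes the processing of $W$.

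\medskip
After the last level all edges are settled. Choose a point in each $U(v)$, so that the points are distinct and no three are collinear. Edges with a common end do not cross, and by (I3) neither do two edges of the same colour with no common end. Each vertex of $R$ lies in its assigned disc. This proves Proposition~\ref{pro:upper}. \qed

\section{Proof of Lemma~\ref{lem:pencils}}\label{sec:pencils}

Fix $i$ and take $O_i$ as the origin. For $j\ne i$, let $u_j$ be the unit vector pointing to $O_j$, and let $n_j$ be a unit vector perpendicular to it. Let $\rho_j(\beta,\lambda)$ be the ray that starts at $-u_j+\beta n_j$ and has direction $u_j+\lambda n_j$.

For $j\ne k$, the rays $\rho_j(0,0)$ and $\rho_k(0,0)$ cross transversally at the origin, which is interior to both. Hence there is a $\lambda_0>0$ such that
\begin{equation}\label{eq:rays}
\text{$\rho_j(\beta,\lambda)$ crosses $\rho_k(\beta',\lambda')$ transversally whenever $j\ne k$ and $|\beta|,|\beta'|,|\lambda|,|\lambda'|\le\lambda_0$.}
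\end{equation}
Take the discs $\Delta_j$ pairwise disjoint, and so small that each $p\in\Delta_j$ is a positive multiple of $u_j+\lambda(p)n_j$ with $|\lambda(p)|\le\lambda_0$. We can do this for all ten values of $i$ at once.

Now let $P$ and $\eta$ be given. By hypothesis the numbers $\lambda(p)$, for $p\in P\cap\Delta_j$, are distinct and nonzero. Choose $\beta>0$ smaller than $|\lambda(p)|$ for every $p\in P$, and set
\[
F_j^\pm=\varepsilon(-u_j\pm\beta n_j),
\]
where $\varepsilon>0$ will be small. After magnification by $1/\varepsilon$, the spoke $F_j^\pm p$ converges to the ray $\rho_j(\pm\beta,\lambda(p))$ as $\varepsilon\to0$. A transversal crossing at an interior point of such a ray persists for small $\varepsilon$. It gives a crossing of the spoke at distance $O(\varepsilon)$ from $O_i$, which is eventually less than $\eta$.

\medskip\noindent\emph{Property} (F1). Use the coordinates given by $(u_j,n_j)$. The spoke $F_j^\pm p$ has first coordinate $0$ at a point whose second coordinate is $\varepsilon(\lambda(p)\pm\beta+o(1))$. This has the sign of $\lambda(p)$, and so does the second coordinate of $p$. Thus the spoke avoids $L_{ij}$ wherever its first coordinate is nonnegative, and therefore it avoids $S_{ij}$. Spokes with the same focus have different limiting directions, so for small $\varepsilon$ they meet only at the focus.

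\medskip\noindent\emph{Property} (F2). If $p$ and $p'$ lie in different discs, this follows from \eqref{eq:rays}. If both lie in $\Delta_j$, suppose that $\lambda(p)>\lambda(p')$. Then $\rho_j(-\beta,\lambda(p))$ and $\rho_j(\beta,\lambda(p'))$ cross transversally, at first coordinate
\[
-1+\frac{2\beta}{\lambda(p)-\lambda(p')}>-1 .
\]

\medskip\noindent\emph{Property} (F3). Let $p\in\Delta_j$. If $k\ne j$, this follows from \eqref{eq:rays}, since $\rho_k(0,0)\subseteq L_{ik}$. If $k=j$, use the focus $F_j^-$ when $\lambda(p)>0$, and the focus $F_j^+$ when $\lambda(p)<0$. The corresponding ray crosses $L_{ij}$ transversally at first coordinate $-1+\beta/|\lambda(p)|>-1$.

\medskip
There are finitely many conditions, so one sufficiently small $\varepsilon$ satisfies all of them. \qed

\section{Two forests, with and without a matching}\label{sec:forests}

We finally return to the gap between Theorems~\ref{thm:epp} and~\ref{thm:jrrs}.

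\begin{corollary}
Every union of two forests has geometric thickness at most $757$. Unions of two forests and a matching have unbounded geometric thickness.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}(a). For the second, consider $H_{2,n}$. The edges $w_1(s)x_1(s)$ and $w_2(s)x_2(s)$ form a forest of stars. The edges $w_1(s)x_0(s)$ and $w_2(s)x_3(s)$ form another forest of stars. The remaining edges $w_1(s)w_2(s)$ form a matching. By Proposition~\ref{pro:lower}, $\gt(H_{2,n})$ tends to infinity with $n$.
\end{proof}

The best constant for two forests remains to be found. It is at least $3$, since some $2$-degenerate graphs have geometric thickness at least $3$~\cite{jrrs}.

\end{document}
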